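\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\title[Sharp asymptotics of distributions]{Sharp asymptotics of distributions of isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the isotropic L\'evy processes in $\R^d$ for which $\P(|X_t|>r)$ is asymptotically the sum of the L\'evy tail $t\nu(|x|>r)$ and an explicit Gaussian tail, in the whole range where this probability tends to zero. Both $r\to0$ and $r\to\infty$ are covered, and nothing is assumed about regular variation, moments or domains of attraction. We prove corresponding formulas for subordinators, for non-isotropic processes and for unimodal transition densities.

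In particular, let $\psi$ be the radial characteristic exponent and suppose that $g(\lambda)=\psi(\lambda)-\frac\lambda2\psi'(\lambda)$ varies regularly with index in $[0,4)$. Kim and Mimica showed that the tail is asymptotic to a multiple of $tg(r^{-1})$ when $t\psi(r^{-1})^2/g(r^{-1})\to0$. We show that, as $t\psi(r^{-1})\to0$, their formula holds if and only if $(4t\psi(r^{-1}))^{-1}-L-\frac d2\log L\to\infty$, where $L=\log(e+\psi(r^{-1})/g(r^{-1}))$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper takes up a problem studied by Cygan, Grzywny and Trojan \cite{CGT} and by Kim and Mimica \cite{KM}: to find the exact behavior of the distribution of an isotropic L\'evy process $X$ in $\R^d$ away from its starting point. Write the characteristic exponent as $\psi(|\xi|)$, and let $\omega$ stand for $0$ or $\infty$. The paper \cite{CGT} treats the case where $\psi$ varies regularly at $1/\omega$ with index less than $2$. Kim and Mimica reached the index $2$ by working with $g(\lambda)=\psi(\lambda)-\frac\lambda2\psi'(\lambda)$. They proved that if $g$ varies regularly at $1/\omega$ with index $\alpha\in[0,4)$, then
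\begin{equation}\label{e:KM}
\P(|X_t|\ge r)\sim c_{d,\alpha}\,tg(r^{-1}),\qquad r\to\omega\ \text{ and }\ \frac{t\psi(r^{-1})^2}{g(r^{-1})}\to0,
\end{equation}
provided that there is no diffusion part when $\omega=0$ and $\alpha<2$. Here\footnote{Statement numbers in \cite{KM} refer to the arXiv version. Theorem 1.3 there has $2^{\alpha-1}$ in place of $2^\alpha$. The value $2^\alpha$ is the one given by Propositions 3.4 and 3.6 of that paper, and by the Cauchy process.}
\[
c_{d,\alpha}=\frac{2^{\alpha}\,\Gamma(\frac{d+\alpha}2)}{\Gamma(2-\frac\alpha2)\Gamma(\frac d2)}.
\]
They obtained similar results for subordinators and for unimodal transition densities. Slowly varying exponents were later treated in \cite{GRT}. Two-sided estimates near the index $2$, with unspecified constants, are given in \cite{Mi,BKKL,CK}.

More is known for random walks on the line. For regularly varying tails and a finite moment of order $2+\epsilon$, the tail of the sum is asymptotically a normal tail plus a one-jump term. This is A.~V.~Nagaev's theorem; see \cite[Theorem 1.9]{N}. Rozovskii \cite{R89} gave a necessary and sufficient condition for this formula when the step is attracted to the normal law and its right tail is of extended regular variation, and he allowed lighter tails in \cite{R93}. Berger, Birkner and Yuan \cite{BBY} located the transition between the two terms, also for local probabilities. General sufficient conditions for the one-jump asymptotics are due to Denisov, Dieker and Shneer \cite{DDS}. Wu and Xu \cite{WX} recently proved a version for L\'evy processes on the line in the region $x\ge\theta t$. For random vectors with regularly varying distributions see \cite{NZ,Bo}. All these results concern large distances.

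Three questions are left open by \eqref{e:KM}.

\noindent(1) For exactly which $t$ and $r$ does the formula hold?

\noindent(2) What replaces it for the other $t$ and $r$ at which the tail is small?

\noindent(3) Exactly which processes obey the resulting formula?

We answer all three, in every dimension and for both values of $\omega$.

Let $X$ be any L\'evy process in $\R^d$, with Gaussian covariance matrix $A$ and L\'evy measure $\nu$. Put
\begin{gather*}
N(r)=\nu(|x|>r),\qquad \Sigma(r)=A+\int_{|x|\le r}xx^{T}\,\nu(dx),\\
K(r)=r^{-2}\tr\Sigma(r),\qquad h(r)=K(r)+N(r).
\end{gather*}
Thus $h$ is Pruitt's function \cite{Pr} without the drift term. We always assume that $N(r)>0$ for $r$ near $\omega$. The L\'evy--It\^o decomposition at level $r$ is
\[
X_t=tb(r)+Y^r_t+\sum_{s\le t}\Delta X_s\1_{\{|\Delta X_s|>r\}},
\]
where $Y_t^r$ has mean zero and covariance $t\Sigma(r)$.

An isotropic process is \emph{unimodal} if $X_t$ has a radially non-increasing density $p(t,x)$ on $\R^d\setminus\{0\}$ for all $t>0$. By \cite{W}, this holds if and only if $\nu(dx)=J(|x|)\,dx$ with $J$ non-increasing. We take $J$ and $p(t,\cdot)$ right-continuous in the radius.

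\begin{Def}\label{d:ins}
Let $(f,k)=(N,0)$, or let $(f,k)=(J,d)$ if $X$ is unimodal. Put
\[
\ell_f(r)=\log\Big(e+\frac{K(r)}{r^kf(r)}\Big).
\]
We call $f$ \emph{insensitive} at $\omega$ if $f(r\pm\delta)\sim f(r)$ along every sequence of pairs $r,\delta>0$ such that
\begin{equation}\label{e:adm}
r\to\omega,\qquad \frac\delta r\to0,\qquad \delta=O\Big(\frac r{\sqrt{\ell_f(r)}}\Big),\qquad \frac{r^kf(r)}{h(\delta)}\to0 .
\end{equation}
We call $f$ \emph{strongly insensitive} if the same holds without the last restriction in \eqref{e:adm}.
\end{Def}

The last restriction follows from the others when $\ell_f(r)\to\infty$, because $h(\delta)\ge K(r)$. A regularly varying $f$ of any index is strongly insensitive.

Our first result needs no isotropy.

\begin{Thm}\label{t:gen}
Suppose that $N$ is strongly insensitive at $\omega$, and let $G$ be a centered Gaussian vector with covariance $t\Sigma(r)$. Then
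\[
\P(|X_t-tb(r)|>r)\sim tN(r)+\P(|G|>r),\qquad r\to\omega\ \text{ and }\ th(r)\to0 .
\]
If $d=1$ and $\nu$ is concentrated on $(0,\infty)$, the same holds with both absolute values removed.
\end{Thm}

For a subordinator $T$ with Laplace exponent $\phi$, let $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$. In \cite[Theorem 1.1]{KM} the formula below is proved under the condition $t\phi(r^{-1})^2/H(r^{-1})\to0$.

\begin{Cor}\label{c:sub}
If $H$ varies regularly at $1/\omega$ with index $\gamma\in[0,2)$, then
\[
\P(T_t\ge r)\sim\frac{tH(r^{-1})}{\Gamma(2-\gamma)},\qquad r\to\omega\ \text{ and }\ t\phi(r^{-1})\to0 .
\]
If $\gamma>0$, this relation holds along a sequence with $r\to\omega$ and $tH(r^{-1})\to0$ only if $t\phi(r^{-1})\to0$.
\end{Cor}

The next theorem is the principal result. Let
\[
Q(u)=\frac1{\Gamma(d/2)}\int_u^\infty y^{d/2-1}e^{-y}\,dy,\qquad
u_K=\frac d{2tK(r)},\qquad u_\psi=\frac1{4t\psi(r^{-1})}.
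\]
For isotropic $X$ we have $\P(|G|>r)=Q(u_K)$. Moreover, $th(r)\to0$ if and only if $\P(|X_t|>r)\to0$ (Remark \ref{r:range}), so the theorem covers the whole range in which the tail is small.

\begin{Thm}\label{t:tail}
For every isotropic L\'evy process in $\R^d$, $d\ge1$, the following are equivalent.

\noindent{\rm(a)} $\P(|X_t|>r)\sim tN(r)+Q(u_K)$ as $r\to\omega$ and $th(r)\to0$.

\noindent{\rm(b)} $N$ is insensitive at $\omega$.

If they hold, then $u_K$ may be replaced by $u_\psi$ in {\rm(a)}. Furthermore, let $L=\log(e+\psi(r^{-1})/N(r))$. If $r\to\omega$, $th(r)\to0$ and $u_\psi-L-\frac d2\log L\to z\in[-\infty,\infty]$, then
\begin{equation}\label{e:profile}
\frac{\P(|X_t|>r)}{tN(r)}\to1+\frac{4e^{-z}}{\Gamma(d/2)} .
\end{equation}
\end{Thm}

For the transition density we have the following. Here and below $r=|x|$.

\begin{Thm}\label{t:dens}
Let $X$ be unimodal. If $J$ is insensitive at $\omega$, then
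\begin{equation}\label{e:dens}
p(t,x)\sim tJ(r)+r^{-d}\Big(\frac{u_K}\pi\Big)^{d/2}e^{-u_K},\qquad r\to\omega\ \text{ and }\ th(r)\to0 .
\end{equation}
Conversely, if \eqref{e:dens} holds and $N/K$ is bounded near $\omega$, then $J$ is insensitive at $\omega$.
\end{Thm}

The ratio $N/K$ is bounded near $\omega$ whenever $\liminf_{r\to\omega}N(r/2)/N(r)>1$. We do not obtain a converse for densities when it is unbounded.

Finally we return to the hypotheses of \cite{KM}, now with no restriction on the diffusion part.

\begin{Cor}\label{c:rv}
Let $X$ be isotropic, and let $g$ vary regularly at $1/\omega$ with index $\alpha\in[0,4)$. Put $L_g=\log(e+\psi(r^{-1})/g(r^{-1}))$. Consider any sequence with $r\to\omega$ and $t\psi(r^{-1})\to0$.

\noindent{\rm(i)} We have
\[
\P(|X_t|\ge r)\sim c_{d,\alpha}\,tg(r^{-1})+Q(u_\psi).
\]
The first term alone gives the asymptotics if and only if $u_\psi-L_g-\frac d2\log L_g\to\infty$.

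\noindent{\rm(ii)} If $X$ is unimodal and $\alpha>0$, then
\[
p(t,x)\sim\frac{\alpha\,\Gamma(\frac d2)\,c_{d,\alpha}}{2\pi^{d/2}}\,tr^{-d}g(r^{-1})+r^{-d}\Big(\frac{u_\psi}\pi\Big)^{d/2}e^{-u_\psi}.
\]
The first term alone gives the asymptotics if and only if $u_\psi-L_g-(\frac d2+1)\log L_g\to\infty$.
\end{Cor}

Thus, when $R=\psi(r^{-1})/g(r^{-1})$ is large, \eqref{e:KM} requires $t\psi(r^{-1})=o(1/R)$, while the true boundary is at $t\psi(r^{-1})\sim1/(4\log R)$.

The two-term form of the answer is Nagaev's. For $\omega=\infty$ our direct statements overlap with continuous-time forms of \cite{N,R89,R93,BBY} when $d=1$, and of \cite{NZ} for densities. To our knowledge, the new points are the equivalence in Theorem \ref{t:tail} for all isotropic processes, the converse in Theorem \ref{t:dens}, the two-term formulas at small distances, and the exact ranges in Corollary \ref{c:rv}. Splitting the jumps at an intermediate level and imposing an insensitivity condition are standard ideas; see \cite{DDS,BBY}. The Gaussian comparison uses Lindeberg's interpolation method. The passage from tails to densities by monotonicity follows \cite{CGT,KM}.

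We end with some conventions. Limits are taken along sequences, whose index is suppressed, and inequalities are meant for all but finitely many terms. Positive constants $c,C$ do not depend on the index and may change from line to line. We write $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$, and we put $1/0=\infty$ and $Q(\infty)=0$. The letter $Z$ denotes a standard normal variable, $\ee_1$ is the first basis vector, and $y^1=y\cdot\ee_1$.

\section{Tail asymptotics of general L\'evy processes and subordinators}

In this section $X$ is an arbitrary L\'evy process, $(f,k)$ is as in Definition \ref{d:ins}, and $\ell=\ell_f$. We begin with some elementary facts. Since
\[
h(r)=r^{-2}\tr A+\int(1\wedge r^{-2}|x|^2)\,\nu(dx),
\]
the function $h$ is continuous and non-increasing, and it vanishes at infinity. The functions $r^2h(r)$ and $r^2K(r)$ are non-decreasing. Also
\begin{equation}\label{e:basic}
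r^kf(r)\le Ch(r),\qquad f(s)\le f(r)+Cs^{-k-2}r^2K(r),\quad 0<s\le r .
\end{equation}
For $f=N$ this is Markov's inequality, and for $f=J$ it follows from $cs^{d+2}J(s)\le s^2K(s)$. If $X$ is symmetric, we may remove the jumps larger than $s$ and apply Chebyshev's inequality. This gives
\begin{equation}\label{e:pruitt}
\P(|X_t|>s)\le th(s),\qquad \P(|Y_t^\rho|>s)\le th(s),\qquad s,\rho>0 .
\end{equation}
Finally, let $U$ be a real infinitely divisible variable with mean at most $\beta$, variance at most $\sigma^2$, and L\'evy measure supported in $[-\rho,\rho]$. Since $e^y-1-y\le\frac12y^2e^{|y|}$,
\begin{equation}\label{e:mgf}
\E e^{\theta U}\le\exp\big(\theta\beta+\tfrac12\theta^2\sigma^2e^{\theta\rho}\big),\qquad\theta\ge0 .
\end{equation}

In Lemmas \ref{l:potter}--\ref{l:one} we assume that $f$ is insensitive at $\omega$, and we fix a sequence with $r\to\omega$ and $th(r)\to0$. Put
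\begin{equation}\label{e:set}
\begin{gathered}
\tau=tK(r),\qquad m=tr^kf(r),\qquad \Lambda=\log(1/m),\\
\kappa=d+5,\qquad\rho=r\Lambda^{-\kappa},\qquad \varepsilon=t\nu(\rho<|x|\le r).
\end{gathered}
\end{equation}
Then $\tau\to0$ and $\Lambda\to\infty$. It is enough to prove each asymptotic relation along a subsequence of any given sequence, so we assume that
\[
\tau\Lambda\to\vartheta\in[0,\infty].
\]
Let $Y=Y_t^\rho-t(b(r)-b(\rho))$. Then $X_t-tb(r)$ is the sum of $Y$ and of the jumps larger than $\rho$, which are independent of $Y$. Since $b(r)-b(\rho)=\int_{\rho<|x|\le r}x\,\nu(dx)$, we have $|\E Y|\le r\varepsilon$.

The first lemma is a substitute for Potter's bounds.

\begin{Lem}\label{l:potter}
We have
\begin{equation}\label{e:p1}
f(r-s)\le Cf(r)\exp(C\sqrt\Lambda\,s/r),\qquad0\le s\le r/2,
\end{equation}
and
\begin{equation}\label{e:p2}
\ell(r)\le4\Lambda,\qquad f(\rho)\le e^{o(\Lambda)}f(r),\qquad\varepsilon\le e^{-\Lambda+o(\Lambda)} .
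\end{equation}
In particular, $tN(\rho)=\varepsilon+tN(r)\to0$.
\end{Lem}

\begin{proof}
There are $C_0\ge1$ and an interval $I$, of the form $(0,r_0]$ if $\omega=0$ and $[r_0,\infty)$ if $\omega=\infty$, such that
\begin{equation}\label{e:step}
f\Big(s-\frac s{2\sqrt{\ell(s)}}\Big)\le C_0f(s),\qquad s\in I .
\end{equation}
Otherwise the ratio of the two values of $f$ would tend to infinity along some sequence $s\to\omega$. If $\ell(s)\to\infty$ along a subsequence, this contradicts insensitivity. If $\ell(s)$ is bounded, it contradicts \eqref{e:basic}, which gives $f(s/2)\le Ce^{\ell(s)}f(s)$.

For $\rho\le s\le r$,
\[
\frac{K(s)}{s^kf(s)}\le\Big(\frac rs\Big)^{k+2}\frac{K(r)}{r^kf(r)}\le\Lambda^{\kappa(k+2)}\tau e^{\Lambda},
\]
so $\ell(s)\le4\Lambda$. We may therefore iterate \eqref{e:step} along the points $r(1-\frac1{4\sqrt\Lambda})^j$ and obtain
\begin{equation}\label{e:iter}
f(s)\le C_0^{\,1+4\sqrt\Lambda\log(r/s)}f(r),\qquad s\in[\rho,r]\cap I .
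\end{equation}
This proves \eqref{e:p1}, and also the bound for $f(\rho)$ when $\rho\in I$. If $\rho\notin I$, then $\omega=\infty$ and $\Lambda^{-\kappa}\le\rho<r_0$. In this case \eqref{e:basic} gives $f(\rho)\le C\Lambda^{\kappa(k+2)}f(r_0)$, and we apply \eqref{e:iter} with $s=r_0$. The last bound follows from $\varepsilon\le Ctr^kf(\rho)$.
\end{proof}

To prove both parts of Theorem \ref{t:gen} at once, let $\|y\|$ denote either $|y|$ or, if $d=1$ and $\nu$ is concentrated on $(0,\infty)$, the number $y\vee0$. In both cases $\|\cdot\|$ is $1$-Lipschitz, and $\|x\|=|x|$ for $\nu$-almost every $x$.

\begin{Lem}\label{l:small}
{\rm(i)} If $\vartheta<\infty$, then $\P(|Y|>s)\le C\exp(-c\Lambda s^2/r^2)$ for $0\le s\le r$.

\noindent{\rm(ii)} If $\vartheta=0$, then $\P(|Y|>r/2)+\P(|G|>r/2)=o(m)$.

\noindent{\rm(iii)} If $\vartheta>0$, then $\P(\|Y\|>s)\sim\P(\|G\|>s)$ uniformly in $s\in[r/2,2r]$.
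\end{Lem}

\begin{proof}
If $|Y|>s$, then some coordinate of $Y$ exceeds $s/\sqrt d$ in absolute value. Hence, by \eqref{e:mgf} and \eqref{e:p2}, for $0\le\theta\le C\Lambda/r$,
\[
\P(|Y|>s)\le C\exp\big(-\theta s/\sqrt d+\theta^2r^2\tau\big).
\]
The same bound holds for $G$. For (i), take $\theta=\Lambda s/(2(\vartheta+1)\sqrt d\,r^2)$. For (ii), take $s=r/2$ and $\theta=4\sqrt d\,\Lambda/r$, which gives the bound $e^{-2\Lambda+o(\Lambda)}$.

We turn to (iii). Rescale space so that the largest eigenvalue of $t\Sigma(r)$ is $1$. This does not change $\tau$, $\Lambda$, $\varepsilon$ or $\rho/r$. Now $1\le\tau r^2\le d$, so that $r\to\infty$ and $r^2\le C\Lambda$. Let $w=1/\Lambda$. All estimates below are uniform in $s\in[r/3,3r]$.

Write $|G|^2=Z^2+V$ with $V\ge0$ independent of $Z$. Then
\begin{equation}\label{e:glow}
\P(\|G\|>s)\ge\P(Z>s)\ge cs^{-1}e^{-s^2/2}.
\end{equation}
The density of $Z^2$ is log-convex on $(0,\infty)$, so its hazard rate is non-increasing. Hence $\P(Z^2>y+\eta)\ge\P(Z^2>y)\P(Z^2>\eta)$ for $y\in\R$ and $\eta\ge0$. Conditioning on $V$ and taking $\eta=2sw+w^2\to0$, we get
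\begin{equation}\label{e:gcont}
\P(\|G\|>s+w)\sim\P(\|G\|>s).
\end{equation}
In the one-sided case both sides are simply halved.

By mollification we find a smooth function $\chi_s$ with
\[
\1_{\{\|y\|>s+w\}}\le\chi_s(y)\le\1_{\{\|y\|>s\}},
\]
whose derivatives of order $j\le3$ are bounded by $Cw^{-j}$. Let $(Y_v)$ and $(G_v)$ be independent L\'evy processes whose laws at time $1$ are those of $Y$ and $G$. Let $\mathcal A_Y$ and $\mathcal A_G$ be their generators. Then
\[
\E\chi_s(Y)-\E\chi_s(G)=\int_0^1\E\big[(\mathcal A_Y-\mathcal A_G)\chi_s(Y_v+G_{1-v})\big]\,dv .
\]
The difference of the generators has three parts. They come from the drift $\E Y$, from the matrix $t(\Sigma(r)-\Sigma(\rho))$, and from the third-order Taylor remainder for jumps of size at most $\rho$. All three vanish at points $y$ with $|y|\le s-\rho$, and everywhere
\[
|(\mathcal A_Y-\mathcal A_G)\chi_s|\le C\big(r\varepsilon w^{-1}+r^2\varepsilon w^{-2}+\rho w^{-3}\big)\le C\Lambda^{4-\kappa}.
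\]

Take an $s^{-1}$-net of the unit sphere with at most $Cs^d$ points. For every $y$ it contains a point $\ee$ with $\ee\cdot y\ge(1-s^{-2})|y|$. Apply \eqref{e:mgf} with $\theta=s$ to each variable $\ee\cdot(Y_v+G_{1-v})$, whose variance is at most $1$. Since $sr\varepsilon\to0$ and $s^3\rho\to0$, we obtain
\[
\P(|Y_v+G_{1-v}|>s-\rho)\le Cs^de^{-s^2/2}.
\]
Together with \eqref{e:glow} this gives
\[
\frac{|\E\chi_s(Y)-\E\chi_s(G)|}{\P(\|G\|>s)}\le C\Lambda^{4-\kappa}s^{d+1}\le C\Lambda^{-(d+1)/2}.
\]
By \eqref{e:gcont}, it follows that $\E\chi_s(Y)\sim\P(\|G\|>s)$. Now (iii) follows from $\E\chi_s(Y)\le\P(\|Y\|>s)\le\E\chi_{s-w}(Y)$ and \eqref{e:gcont}.
\end{proof}

\begin{Lem}\label{l:one}
Suppose that $\vartheta<\infty$, and that $f$ is strongly insensitive or $X$ is symmetric. Then
\[
\E f\big((r-|Y|)\vee\rho\big)\sim f(r)\qquad\text{and}\qquad\E\big[f(r+|Y|);\,|Y|\le r/2\big]\sim f(r).
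\]
\end{Lem}

\begin{proof}
Fix $M>0$ and let $\delta_1=Mr/\sqrt\Lambda$. By Lemma \ref{l:small}(i), $\P(|Y|>\delta_1)\le Ce^{-cM^2}$, with constants independent of $M$. By \eqref{e:p2}, $\delta_1$ satisfies the second and third conditions in \eqref{e:adm}. If $f$ is strongly insensitive, put $\delta=\delta_1$.

If $X$ is symmetric, put $\delta=\delta_1\wedge\delta_2$, where $\delta_2=\inf\{s>0:th(s)\le\sqrt m\}$. By \eqref{e:pruitt}, $\P(|Y|>\delta_2)\le\sqrt m$. Either $\delta=0$, or $th(\delta)\ge\sqrt m$ and hence $r^kf(r)/h(\delta)\le\sqrt m\to0$.

In both cases $f(r\pm\delta)\sim f(r)$ and $\limsup\P(|Y|>\delta)\le Ce^{-cM^2}$. Since $M$ is arbitrary and $f$ is monotone,
\[
\1_{\{|Y|\le r/2\}}\,f(r\pm|Y|)/f(r)\to1\quad\text{in probability}.
\]
By \eqref{e:p1} and Lemma \ref{l:small}(i), these variables are bounded in $L^2$. So their expectations tend to $1$. Finally,
\[
f(\rho)\,\P(|Y|>r/2)\le Ce^{o(\Lambda)-c\Lambda}f(r)=o(f(r)).\qedhere
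\]
\end{proof}

\begin{Prop}\label{p:two}
Suppose that $N$ is strongly insensitive at $\omega$, or that $N$ is insensitive at $\omega$ and $X$ is symmetric. Then
\[
\P(\|X_t-tb(r)\|>r)\sim tN(r)+\P(\|G\|>r),\qquad r\to\omega\ \text{ and }\ th(r)\to0 .
\]
\end{Prop}

\begin{proof}
Take $f=N$, so that $m=tN(r)$. The probability of at least two jumps larger than $\rho$ is at most $(tN(\rho))^2\le e^{-2\Lambda+o(\Lambda)}=o(m)$. Therefore
\[
\P(\|X_t-tb(r)\|>r)=e^{-tN(\rho)}\big(\P(\|Y\|>r)+P_1\big)+o(m),
\]
where $e^{-tN(\rho)}\to1$ and $P_1=t\int_{|x|>\rho}\P(\|x+Y\|>r)\,\nu(dx)$. We have
\[
t\,\E N(r+|Y|)\le P_1\le t\,\E N\big((r-|Y|)\vee\rho\big).
\]
If $\vartheta<\infty$, then $P_1\sim m$ by Lemma \ref{l:one}, and we conclude by part (ii) or (iii) of Lemma \ref{l:small}. If $\vartheta=\infty$, then
\[
\P(\|G\|>r)\ge\P\big(Z>\sqrt{d/\tau}\big)\ge e^{-o(\Lambda)},
\]
while $P_1$ and $m$ are at most $tN(\rho)\le e^{-\Lambda+o(\Lambda)}$. We conclude by Lemma \ref{l:small}(iii).
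\end{proof}

Theorem \ref{t:gen} is contained in Proposition \ref{p:two}. For subordinators we need one more fact, which is \cite[Proposition 2.3]{KM} when $\gamma\le1$.

\begin{Lem}\label{l:taub}
Let a subordinator have L\'evy measure $\mu$, and let $H$ vary regularly at $1/\omega$ with index $\gamma\in[0,2)$. Then $\mu(r,\infty)\sim H(r^{-1})/\Gamma(2-\gamma)$ as $r\to\omega$.
\end{Lem}

\begin{proof}
We have $\int_0^\infty e^{-\lambda s}s\,\mu(s,\infty)\,ds=\lambda^{-2}H(\lambda)$. Karamata's Tauberian theorem gives
\[
\int_0^rs\,\mu(s,\infty)\,ds\sim\frac{r^2H(r^{-1})}{\Gamma(3-\gamma)} .
\]
Substitute $y=s^2$ and apply the monotone density theorem. Both theorems, at zero and at infinity, are in \cite[Section 1.7]{BGT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sub}]
For a subordinator with drift $b_0$ we have $b(r)=b_0+\int_{(0,r]}s\,\nu(ds)$. Since $1-e^{-y}\asymp1\wedge y$ and $1-e^{-y}-ye^{-y}\asymp1\wedge y^2$,
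\[
\phi(r^{-1})\asymp b(r)/r+N(r),\qquad H(r^{-1})\asymp h(r).
\]
By Lemma \ref{l:taub}, $N$ varies regularly with index $-\gamma$, and $h\asymp N$ near $\omega$. The Gaussian term in Theorem \ref{t:gen} is at most $e^{-1/(2th(r))}=o(th(r))$. Hence
\begin{equation}\label{e:sub}
\P(T_t>tb(s)+s)\sim tN(s),\qquad s\to\omega\ \text{ and }\ tN(s)\to0 .
\end{equation}
Let $s=(1-\eta)r$ with $\eta\in(0,1)$. If $t\phi(r^{-1})\to0$, then $tb(s)+s<r\le tb(r)+r$. By \eqref{e:sub}, all limit points of $\P(T_t\ge r)/(tN(r))$ lie in $[1,(1-\eta)^{-\gamma}]$. Letting $\eta\to0$ proves the first claim.

Now suppose that $tN(r)\to0$ and that $t\phi(r^{-1})\ge c$ along a subsequence. Then $tb(r)\ge2\eta r$ for some $\eta\in(0,1)$, and so $tb(s)\ge tb(r)-rtN(s)\ge\eta r$. By \eqref{e:sub}, the lower limit of $\P(T_t\ge r)/(tN(r))$ along this subsequence is at least $(1-\eta)^{-\gamma}$. This exceeds $1$ if $\gamma>0$.
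\end{proof}

\section{Tail asymptotics of isotropic L\'evy processes}

In this section $X$ is isotropic. Thus $b(r)=0$, $A=2aI$, $\Sigma(r)=d^{-1}r^2K(r)I$, and
\[
\psi(r^{-1})=ar^{-2}+\int\big(1-\cos(x^1/r)\big)\,\nu(dx).
\]
In particular,
\begin{equation}\label{e:psih}
cK(r)\le\psi(r^{-1})\le2h(r).
\end{equation}
We first compare the two ways of writing the Gaussian term.

\begin{Lem}\label{l:psi}
Suppose that $f$ is insensitive at $\omega$ and that $N(r)\le Cr^kf(r)$ near $\omega$. Let $\Phi(u)$ be either $Q(u)$ or $(u/\pi)^{d/2}e^{-u}$. Then
\[
tr^kf(r)+\Phi(u_K)\sim tr^kf(r)+\Phi(u_\psi),\qquad r\to\omega\ \text{ and }\ th(r)\to0 .
\]
\end{Lem}

\begin{proof}
We use the notation \eqref{e:set}. By \eqref{e:p2} and the assumption on $N$, we have $tN(\rho)\le e^{-\Lambda+o(\Lambda)}$. Expanding the cosine for $|x|\le\rho$ gives
\[
\Big|t\psi(r^{-1})-\frac\tau{2d}\Big|\le\Lambda^{-2\kappa}\tau+2tN(\rho).
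\]
If $\vartheta=0$, then $u_K/\Lambda\to\infty$ and $u_\psi/\Lambda\to\infty$, so $\Phi(u_K)$ and $\Phi(u_\psi)$ are both $o(m)$. If $\vartheta>0$, then $u_K=O(\Lambda)$ and $u_\psi=u_K(1+O(\Lambda^{-2}))$. Thus $u_\psi-u_K\to0$, and since $u_K\to\infty$ we get $\Phi(u_\psi)\sim\Phi(u_K)$.
\end{proof}

\begin{Lem}\label{l:thr}
Let $\beta>0$ be fixed, and let $R\ge0$, $L=\log(e+R)$ and $u\to\infty$. If $u-L-\beta\log L\to z\in[-\infty,\infty]$, then $Ru^\beta e^{-u}\to e^{-z}$.
\end{Lem}

\begin{proof}
We argue along subsequences. If $L$ is bounded, then $z=\infty$ and the claim is clear. If $L\to\infty$, then $Ru^\beta e^{-u}\sim\exp(L+\beta\log u-u)$, and we may assume that $u/L$ has a limit in $[0,\infty]$. If this limit is $1$, then $\log u-\log L\to0$. Otherwise $u-L-\beta\log u$ and $u-L-\beta\log L$ tend to the same infinite limit.
\end{proof}

The next proposition gives the necessity of insensitivity for tails and for densities. Its proof uses the concentration inequality for infinitely divisible laws \cite[Chapter III, \S1]{P}. This states that if $U$ is real and infinitely divisible, with Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$, then
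\[
\sup_y\P(y\le U\le y+s)\le C\Big(\frac{\sigma^2}{s^2}+\int\Big(1\wedge\frac{x^2}{s^2}\Big)\Pi(dx)\Big)^{-1/2}
\]
with an absolute constant $C$. For $U=X_t^1$, isotropy shows that the bracket is at least $th(s)/d$. Hence
\begin{equation}\label{e:conc}
\P(|X_t|\le s)\le C(th(s))^{-1/2}.
\end{equation}

\begin{Prop}\label{p:nec}
Suppose that one of the following holds.

\noindent{\rm(A)} $f=N$, and Theorem \ref{t:tail}{\rm(a)} holds.

\noindent{\rm(B)} $X$ is unimodal, $f=J$, $N/K$ is bounded near $\omega$, and \eqref{e:dens} holds.

\noindent Then $f$ is insensitive at $\omega$.
\end{Prop}

\begin{proof}
Let $P(t,s)=\P(|X_t|>s)$ in case (A), and $P(t,s)=s^dp(t,s\ee_1)$ in case (B). Both $Q(u)$ and $u^{d/2}e^{-u}$ are at most $Ce^{-u/2}$. So in either case
\begin{equation}\label{e:hyp}
P(t,s)\le(1+o(1))\,ts^kf(s)+Ce^{-1/(4th(s))},\qquad s\to\omega\ \text{ and }\ th(s)\to0 .
\end{equation}
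Fix a sequence $(r,\delta)$ satisfying \eqref{e:adm}, and write $\ell=\ell_f(r)$. In either case
\begin{equation}\label{e:hl}
h(r)\le Ce^{\ell}r^kf(r).
\end{equation}
It is enough to show that $f(r\pm\delta)\sim f(r)$ along a subsequence. We may therefore assume that $\ell$ is bounded or that $\ell\to\infty$.

\emph{Step 1: $f$ is almost superharmonic.} Suppose that
\begin{equation}\label{e:tt}
th(r)\to0,\qquad 16\,\ell\,th(r)\le1,\qquad s/r\to1 .
\end{equation}
Then $h(s)\sim h(r)$. The last term in \eqref{e:hyp} is therefore at most
\[
Ce^{-1/(5th(r))}\le Ce^{-1/(10th(r))}e^{-\ell}=o\big(th(r)e^{-\ell}\big).
\]
By \eqref{e:hl}, we obtain
\begin{equation}\label{e:up}
P(t,s)\le(1+o(1))\,ts^kf(s)+o(tr^kf(r)).
\end{equation}

In this proof $Y$ denotes $Y_t^{r/2}$. Put $W=Y^1$ in case (A), and $W=s-|s\ee_1-Y|$ in case (B). On the event $\{|Y|\le r/4\}$,
\begin{equation}\label{e:W}
|W|\le|Y|,\qquad|W-Y^1|\le C|Y|^2/r .
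\end{equation}
Keeping only the event of exactly one jump larger than $r/2$, we get
\[
P(t,s)\ge e^{-tN(r/2)}\,ts^k\,\E\big[f(s-W);\,|Y|\le r/4\big].
\]
In case (A) we used that $|x+Y|\ge|x|+Y\cdot x/|x|$, and that $Y\cdot x/|x|$ has the law of $Y^1$. In case (B) the inequality holds first for almost every $s>3r/4$, and then for all such $s$ by right-continuity. Since $tN(r/2)\le4th(r)\to0$, \eqref{e:up} gives
\begin{equation}\label{e:super}
\E\big[f(s-W);\,|Y|\le r/4\big]\le(1+o(1))f(s)+o(f(r)).
\end{equation}

\emph{Step 2: $\ell$ is bounded.} By \eqref{e:adm} and \eqref{e:hl}, $h(\delta)/h(r)\to\infty$. By \eqref{e:basic}, $f(r/2)\le Cf(r)$. So we may assume that
\[
f(r-\delta)/f(r)\to q_*\in[1,\infty),\qquad f(r+\delta)/f(r)\to q_0\in[0,1].
\]
Fix an integer $n\ge1$, and let $D=(h(\delta)/h(r))^{1/(n+1)}$, so that $D\to\infty$. Put $\delta_0=\delta$, and choose $\delta_1,\dots,\delta_n$ with $h(\delta_j)=D^{-j}h(\delta)$. Since $h$ is non-increasing and $s^2h(s)$ is non-decreasing, we have $\delta_j=o(\delta_{j+1})$ and $\delta_n=o(r)$. Along a further subsequence, $f(r+\delta_j)/f(r)\to q_j$ for all $j\le n$.

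For $0\le j<n$, take $t=D^{1/2}/h(\delta_j)$ and $s=r+\delta_j$. Then $th(\delta_j)\to\infty$ and $th(\delta_{j+1})\to0$, and \eqref{e:tt} holds. We use \eqref{e:pruitt}, \eqref{e:conc} and $\P(X_t\ne Y)\to0$ to get
\[
|Y|/\delta_j\to\infty\quad\text{and}\quad|Y|/\delta_{j+1}\to0\quad\text{in probability}.
\]
Given $Y\neq0$, the direction of $Y$ is uniformly distributed. Hence \eqref{e:W} shows that $\P(W>2\delta_j)\to1/2$. On this event $s-W<r-\delta$. Moreover, $s-W\le r+\delta_{j+1}$ with probability tending to one. Thus \eqref{e:super} gives $\frac12(q_*+q_{j+1})\le q_j$, that is,
\[
q_*-q_{j+1}\ge2(q_*-q_j).
\]
It follows that $q_*\ge q_*-q_n\ge2^n(q_*-q_0)$. Since $n$ is arbitrary, $q_*=q_0=1$.

\emph{Step 3: $\ell\to\infty$.} Take $t=1/(16\,\ell\,h(r))$. In both cases $K(r)\asymp h(r)$, so
\[
\sigma^2:=tr^2K(r)/d\asymp r^2/\ell .
\]
We first show that $Y/\sigma$ converges in law to a standard Gaussian vector.

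Let $\widetilde Y=Y_t^r$. The law of $X_t$ dominates $e^{-tN(r)}$ times the law of $\widetilde Y$. By \eqref{e:up}, $P(t,r)\le Ctr^kf(r)\le Ce^{-\ell}$. In case (A) this gives $\P(|\widetilde Y|>r)\le Ce^{-\ell}$. In case (B), unimodality gives $\P(r<|\widetilde Y|\le\ell r)\le C\ell^de^{-\ell}$, while \eqref{e:mgf} with $\theta=1/r$ gives $\P(|\widetilde Y|>\ell r)\le Ce^{-\ell/\sqrt d}$. So in both cases
\begin{equation}\label{e:trunc}
\P(|\widetilde Y|>r)\le e^{-c\ell}.
\end{equation}

Let $n=\lceil\ell^{2/3}\rceil$ and $\mu=t\nu(|x|\le r,\ |x^1|>r/n)$. The number of jumps in this set is Poisson with mean $\mu$. It is at least $n$ with probability at least $e^{-1}(\mu\wedge1)^n/n!$. Given that event, the first $n$ of these jumps all have a positive first coordinate with probability $2^{-n}$. The rest of $\widetilde Y^1$ is symmetric and independent of these signs. Hence
\[
\P(\widetilde Y^1>r)\ge2^{-n-1}e^{-1}(\mu\wedge1)^n/n! .
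\]
Comparison with \eqref{e:trunc} gives $\mu\wedge1\le Cne^{-c\ell/n}$, so $\mu=o(1/\ell)$.

Put $\rho'=\sqrt d\,r/n$, so that $\rho'=o(\sigma)$. By isotropy, $t\nu(\rho'<|x|\le r)\le d\mu=o(1/\ell)$. Therefore $Y=Y_t^{\rho'}$ with probability tending to one, and $Y_t^{\rho'}$ has covariance $(1+o(1))\sigma^2I$. The jumps of $Y^{\rho'}$ are of size $o(\sigma)$, so expanding its characteristic function proves the claimed convergence. By \eqref{e:W}, $W/\sigma$ converges in law to $Z$ whenever $s/r\to1$.

By Helly's theorem, along a subsequence,
\[
f(r+\sigma y)/f(r)\to F(y)\in[0,\infty]\qquad\text{for every }y\in\R,
\]
where $F$ is non-increasing and $F(0)=1$. Apply \eqref{e:super} with $s=r+\sigma y$. The function $F$ has at most countably many discontinuities, so Skorokhod's representation and Fatou's lemma give
\[
\E F(y-Z)\le F(y),\qquad y\in\R .
\]
We finish with the usual martingale proof of the Liouville property. Let $(S_j)$ be a random walk with standard normal steps. Then $F(S_j)\wedge2$ is a bounded supermartingale, so it converges almost surely. Since $\limsup S_j=\infty$ and $\liminf S_j=-\infty$, the monotone function $F\wedge2$ has equal limits at $\pm\infty$. Thus $F\equiv1$. By \eqref{e:adm} we have $\delta=O(\sigma)$, and so $f(r\pm\delta)\sim f(r)$.
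\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Proposition \ref{p:two} shows that (b) implies (a), and Proposition \ref{p:nec} shows that (a) implies (b). Lemma \ref{l:psi} allows us to replace $u_K$ by $u_\psi$. By \eqref{e:psih}, $u_\psi\to\infty$. Since $Q(u)\sim u^{d/2-1}e^{-u}/\Gamma(d/2)$ as $u\to\infty$,
\[
\frac{Q(u_\psi)}{tN(r)}=(1+o(1))\,\frac4{\Gamma(d/2)}\,\frac{\psi(r^{-1})}{N(r)}\,u_\psi^{d/2}e^{-u_\psi}.
\]
(Both sides are read as zero if $\psi(r^{-1})=0$.) Now \eqref{e:profile} follows from Lemma \ref{l:thr}.
\end{proof}

\begin{Rem}\label{r:range}
If $th(r)\to0$, then $\P(|X_t|>r)\to0$ by \eqref{e:pruitt}. Conversely, suppose that $\P(|X_t|>r)\to0$. Then $X_t/r$ is tight, and every limit law is symmetric, infinitely divisible and of bounded support. Such a law is the point mass at $0$ \cite[Corollary 24.4]{S}. Hence $t\psi(|\xi|/r)\to0$ uniformly in $|\xi|\le1$, and
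\[
th(r)\le C\int_{|\xi|\le1}t\psi(|\xi|/r)\,d\xi\to0 .
\]
\end{Rem}

\section{Asymptotics of unimodal transition densities}

We now prove Theorem \ref{t:dens} and Corollary \ref{c:rv}, and then give examples.

\begin{proof}[Proof of Theorem \ref{t:dens}]
The converse is Proposition \ref{p:nec}. For the direct part we use the notation \eqref{e:set} with $(f,k)=(J,d)$. The L\'evy density of $Y=Y_t^\rho$ is radially non-increasing, so $Y$ is unimodal by \cite{W}. Let $p_Y(s)$ and $p_G(s)$ be the densities of $Y$ and $G$ at radius $s$. Then $p_G(r)$ is the second term in \eqref{e:dens}. Put $J_\rho(y)=J(|y|)\1_{\{|y|>\rho\}}$. For almost every $y$,
\[
p(t,y)=e^{-tN(\rho)}\Big(p_Y(|y|)+\sum_{n\ge1}\frac{t^n}{n!}\,\E J_\rho^{*n}(y-Y)\Big).
\]

Split $J_\rho=J_1+J_2$, where $J_1$ is supported in $\{\rho<|y|\le r\}$ and $J_2$ in $\{|y|>r\}$. From $J_\rho^{*n}=J_1^{*n}+\sum_{i=0}^{n-1}J_1^{*i}*J_2*J_\rho^{*(n-1-i)}$ we get
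\[
\sup J_\rho^{*n}\le J(\rho)(\varepsilon/t)^{n-1}+nJ(r)N(\rho)^{n-1}.
\]
By Lemma \ref{l:potter}, the terms with $n\ge2$ therefore add up to at most
\[
CtJ(\rho)\varepsilon+CtJ(r)\,tN(\rho)=o(tJ(r)).
\]
We bound the term $n=1$ by monotonicity of $J$, and let $|y|\downarrow r$. This gives
\begin{equation}\label{e:dec}
p(t,x)=e^{-tN(\rho)}\big(p_Y(r)+P_1\big)+o(tJ(r)),
\end{equation}
where $e^{-tN(\rho)}\to1$ and
\[
t\,\E\big[J(r+|Y|);\,|Y|\le r/2\big]\le P_1\le t\,\E J\big((r-|Y|)\vee\rho\big).
\]
If $\vartheta<\infty$, then $P_1\sim tJ(r)$ by Lemma \ref{l:one}. If $\vartheta=\infty$, then $r^dp_G(r)\ge e^{-o(\Lambda)}$, while $r^dP_1$ and $m$ are at most $tr^dJ(\rho)\le e^{-\Lambda+o(\Lambda)}$. In that case $P_1$ and $tJ(r)$ are both $o(p_G(r))$.

It remains to compare $p_Y(r)$ with $p_G(r)$. If $\vartheta=0$, then monotonicity and Lemma \ref{l:small}(ii) give
\[
p_Y(r)+p_G(r)\le Cr^{-d}\big(\P(|Y|>r/2)+\P(|G|>r/2)\big)=o(tJ(r)).
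\]
Suppose that $\vartheta>0$. Fix $\eta>0$ and put $s_\pm=r(1\pm\eta\tau)$. Since $u_K=d/(2\tau)\to\infty$,
\[
\frac{\P(|G|>s_\pm)}{\P(|G|>r)}\to e^{\mp d\eta},\qquad\frac{p_G(s_\pm)}{p_G(r)}\to e^{\mp d\eta}.
\]
These limits differ from $1$. So by Lemma \ref{l:small}(iii), $Y$ and $G$ give asymptotically equal mass to each of the annuli $\{s_-<|y|\le r\}$ and $\{r<|y|\le s_+\}$. Both densities are non-increasing, and hence
\[
(1-o(1))\,p_G(s_+)\le p_Y(r)\le(1+o(1))\,p_G(s_-).
\]
Letting $\eta\to0$, we obtain $p_Y(r)\sim p_G(r)$. In every case \eqref{e:dens} now follows from \eqref{e:dec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rv}]
The function
\[
\phi(\lambda)=2ad\lambda+\int\big(1-e^{-\lambda|x|^2}\big)\,\nu(dx)
\]
is the Laplace exponent of a subordinator whose L\'evy measure has tail $N(\sqrt s)$. By \cite[Remark 3.2 and Proposition 3.4]{KM}, regular variation of $g$ with index $\alpha$ implies that
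\[
\phi(\lambda)-\lambda\phi'(\lambda)\sim\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac d2)}\,g(\sqrt\lambda),\qquad\lambda\to1/\omega .
\]
Lemma \ref{l:taub} with $\gamma=\alpha/2$ now gives $N(r)\sim c_{d,\alpha}\,g(r^{-1})$. In particular, $N$ is insensitive at $\omega$.

We have $(\lambda^{-2}\psi(\lambda))'=-2\lambda^{-3}g(\lambda)$. The mean value theorem on $[\lambda,2\lambda]$ gives $\psi(\lambda)\ge cg(\lambda)$ near $1/\omega$. Together with \eqref{e:psih}, this shows that $\psi(r^{-1})\asymp h(r)$ near $\omega$. Thus $t\psi(r^{-1})\to0$ is equivalent to $th(r)\to0$.

Theorem \ref{t:tail} gives the formula in (i) for $\P(|X_t|>r)$. It also holds for $\P(|X_t|\ge r)=\lim_{s\uparrow r}\P(|X_t|>s)$: apply it at $s<r$ sufficiently close to $r$, and use the continuity of $\psi$. Since $L-L_g$ is bounded, the criterion in (i) follows from \eqref{e:profile} by passing to subsequences.

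For (ii), recall that $N(r)=\frac{2\pi^{d/2}}{\Gamma(d/2)}\int_r^\infty s^{d-1}J(s)\,ds$. The monotone density theorem, applied in the variable $s^d$, gives
\[
J(r)\sim\frac{\alpha\,\Gamma(d/2)}{2\pi^{d/2}}\,r^{-d}N(r).
\]
So $J$ is insensitive and $N(r)\le Cr^dJ(r)$ near $\omega$. The formula follows from Theorem \ref{t:dens} and Lemma \ref{l:psi}. The ratio of its second term to its first is a constant multiple of
\[
\frac{\psi(r^{-1})}{g(r^{-1})}\,u_\psi^{d/2+1}e^{-u_\psi},
\]
and Lemma \ref{l:thr} gives the criterion.
\end{proof}

In the first two examples we consider sequences with $t\psi(r^{-1})\to0$.

\begin{Ex}
The subordinate Brownian motion with $\psi(\lambda)=\lambda^2\log(1+\lambda^{-2})$ is the closing example of \cite{KM}. Here $g(\lambda)=\lambda^2/(1+\lambda^2)$, and $L_g=\log\log r+O(1)$ as $r\to\infty$. It is shown in \cite{KM} that
\[
p(t,x)\sim4\pi^{-d/2}\,\Gamma\big(\tfrac d2+1\big)\,t\,r^{-d-2}
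\]
when $r\to\infty$ and $tr^{-2}\log^2r\to0$. By Corollary \ref{c:rv}(ii), this relation holds as $r\to\infty$ if and only if
\[
\frac{r^2}{8t\log r}-\log\log r-\Big(\frac d2+1\Big)\log\log\log r\to\infty .
\]
\end{Ex}

\begin{Ex}
Let $\psi(\lambda)=\lambda^2+\lambda^\alpha$ with $0<\alpha<2$, and let $r\to0$. This case is excluded in \cite[Theorem 1.3]{KM}. We have $g(\lambda)=(1-\frac\alpha2)\lambda^\alpha$. By Corollary \ref{c:rv}(i), $\P(|X_t|\ge r)\sim tN(r)$ if and only if
\[
\frac{r^2}{4t}-(2-\alpha)\log\frac1r-\frac d2\log\log\frac1r\to\infty .
\]
\end{Ex}

\begin{Ex}
Let $X$ be isotropic with $N(r)=\exp(-\log^\beta r)$ for large $r$, where $\beta>1$. Then $K(r)\asymp r^{-2}$ and $\ell_N(r)\sim\log^\beta r$ as $r\to\infty$. For fixed $M>0$ and $\delta=Mr/\sqrt{\ell_N(r)}$,
\[
\Big|\log\frac{N(r\pm\delta)}{N(r)}\Big|\sim M\beta\,(\log r)^{\beta/2-1}.
\]
So the formula of Theorem \ref{t:tail}(a) holds at infinity if and only if $\beta<2$.
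\end{Ex}

\end{document}
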